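\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cF{{\cal F}}
\def\cG{{\cal G}}\def\cI{{\cal I}}\def\cS{{\cal S}}\def\cT{{\cal T}}
\def\CN{{\cal CN}}\def\E{{\mathbb E}}\def\hh{{\sf h}}\def\tr{{\rm tr}}

\begin{document}

\title{The Capacity Scaling of Wireless Relay Networks\\ without Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decode-and-forward (D-F) relaying from neighbor to neighbor gives a wireless network of $n$ nodes a throughput of order $\sqrt n$. Adding compress-and-forward (C-F) relaying can raise this to almost $n$, provided that the fading coefficients are supplied to the nodes for free. This paper finds the throughput when they are not. The links undergo independent Rayleigh fading that stays constant for $L$ symbols, and no node is told its realization. For every $L$, every path-loss exponent $\alpha\ge2$, and every density from extended to dense, we determine the capacity of a random network to within a power of $\log n$. Up to such factors, it is $\sqrt{n\min\{n,L\}}$ for dense networks and $\sqrt n\,\min\{n,L\}^{(3-\alpha)^+/2}$ for extended networks. Thus, at any fixed coherence time, no strategy beats multihop by more than a polylogarithmic factor, and nearly linear scaling requires $L$ to be nearly as large as $n$. The capacity is approached by using C-F within clusters of at most about $L$ nodes and D-F between clusters. For $L\ge n$, this scheme delivers $n/\log^3n$ in a dense network, improving on the $n^{1-o(1)}$ of hierarchical cooperation. The converse covers arbitrary relaying, training and feedback, and is based on sparsifying the set of transmitters at random.
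\end{abstract}

\section{Introduction}

In a wireless ad hoc network, $n$ nodes are spread over a square, each has a message for another node, and each may serve as a relay. The throughput $T$ is $n$ times the largest rate that all the pairs can sustain together. The two relay strategies of Cover and El Gamal \cite{CE}, \emph{decode-and-forward} (D-F) and \emph{compress-and-forward} (C-F), have both been carried over to many relays \cite{XK,KGG,NNC}, and Wu and Xie \cite{WX} showed how to run the two together. Their framework lets each relay pick a strategy. It does not say which nodes of a large network should decode and which should compress, or whether some other operation would do much better. We answer these questions, up to logarithmic factors, for networks whose channels must be learned.

\subsection{D-F and C-F with known channels}

With D-F between neighbors and interference treated as noise, the throughput is of order $\sqrt n$ \cite{GK,FDTT}. Xie and Kumar \cite{XK} began the study of whether any strategy can do better. For \emph{extended} networks, whose area grows like $n$, the answer is no when the path-loss exponent $\alpha$ is large \cite{XK,JVK,XXK}.

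\"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} showed that the answer is otherwise yes. In their hierarchical cooperation scheme, clusters of nodes act as antenna arrays and use C-F to deliver their observations. For every $\epsilon>0$, it achieves
\begin{equation}\label{known}
T\ge\begin{cases} n^{1-\epsilon}&\text{in \emph{dense} networks, whose area is fixed},\\
n^{2-\alpha/2-\epsilon}&\text{in extended networks with }2\le\alpha<3,\end{cases}
\end{equation}
and these exponents are optimal. Intermediate densities were treated in \cite{OJTL}, and other placements in \cite{NGS}. Each level of the hierarchy multiplies the traffic by a constant, so even the best choice of depth loses a factor $\exp(\Theta(\sqrt{\log n}))$ \cite{GXS,HC}. Interference alignment attains linear scaling in dense networks, but needs the transmitters to know the current fading \cite{Niesen}. Electromagnetics imposes a limit in terms of the diameter of the network in wavelengths \cite{FMM}, which still permits nearly linear scaling when that diameter is large \cite{LC}.

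\subsection{Networks with unknown channels}

The rates in \eqref{known} assume that on the order of $n^2$ fading coefficients are known. In the standard model without this assumption, each coefficient is redrawn every $L$ symbols, and whatever is known about it must be learned through the channel. For a single link between two arrays with identically distributed coefficients, more than $L$ transmit antennas are then useless \cite{MH,ZT}. Lozano, Heath and Andrews \cite{LHA} argued that finite coherence similarly limits cooperation in cellular systems.

These results suggest that clusters larger than $L$ will not help, but they give no upper bound for an ad hoc network. The array result rests on all the receivers seeing the same gains. It fails across a cut of a network, which multihop alone crosses with about $\sqrt n$ streams. Each receiver has its own profile of path gains, so many transmitters may be told apart through received power alone. The nodes can also feed back what they learn within a coherence block. To our knowledge, no previous converse has ruled out the scaling \eqref{known} in this model.

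\subsection{A scaling law attained with both D-F and C-F relay nodes}

Let $s$ be the signal-to-noise ratio (SNR) at the typical distance between neighbors. We prove that $T$ equals
\begin{equation}\label{Phi}
\Phi=\sqrt n\,\max_{1\le m\le\min\{n,L\}}\sqrt m\,\min\{1,\,s\,m^{1-\alpha/2}\}
\end{equation}
to within a power of $\log n$. The formula can be read as follows. Two nearby clusters of $m$ nodes form an $m\times m$ channel with received SNR $s\,m^{1-\alpha/2}$. This channel carries about $m\min\{1,s\,m^{1-\alpha/2}\}$ bits per symbol, and $\sqrt{n/m}$ such channels cross the square side by side. In particular,
\begin{equation}\label{cases}
\Phi=\begin{cases}\sqrt{n\min\{n,L\}}&\text{for dense networks }(s=n^{\alpha/2}),\\
\sqrt n\,\min\{n,L\}^{(3-\alpha)^+/2}&\text{for extended networks }(s=1).\end{cases}
\end{equation}
For fixed $L$, this is the $\sqrt n$ law of \cite{GK}, now valid against all strategies, for every $\alpha\ge2$ and every density. For $L\ge n$, it gives the exponents of \cite{OLT,OJTL}, with the loss $n^{\epsilon}$ reduced to a power of $\log n$.

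The scheme routes by D-F between clusters, as in \cite{OJTL,NGS}. Each hop is a chain of C-F stages through shrinking clusters, an arrangement due to \cite{OL}. What is new is that the traffic grows only by a constant factor over the \emph{whole} chain, although the chain has logarithmic length and no channel is known. To obtain this, we combine joint decoding of messages and compressions with quantization far above the noise level. The latter idea comes from \cite{CO,KOE}.

For the converse, we split the links across a cut into well-separated pairs of squares \cite{CK}. Consider a pair with $m\ge L$ nodes on each side. We show that the receivers can hardly distinguish the true input from one in which only about $\sqrt{mL}$ randomly chosen transmitters are active. Describing these few signals then bounds the information received. The random choice uses the leverage scores of spectral sparsification \cite{SS}, in the spirit of Maurey's empirical method \cite{Pisier}. The comparison holds for each realization of the signals, which is why it survives feedback.

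Section \ref{S:main} gives the model and the theorems. Section \ref{S:ach} presents the scheme, Section \ref{S:conv} proves the converse, and Section \ref{S:end} concludes.

\section{Main Results}\label{S:main}

Place $n$ nodes in a square of area $n$, and let $d_{ij}$ be their distances. At time $t$, node $j$ receives
\begin{equation}
Y_j(t)=\sum_{i\ne j}\sqrt{g_{ij}}\;h_{ij}(\lceil t/L\rceil)\,X_i(t)+Z_j(t),\qquad s\,d_{ij}^{-\alpha}\le g_{ij}\le\beta s\,d_{ij}^{-\alpha}.
\end{equation}
All the $h_{ij}(b)$ and $Z_j(t)$ are independent $\CN(0,1)$ variables. The gains $g_{ij}$ are arbitrary within the stated range, which allows for bounded shadowing. The positions and gains are known to all the nodes, and the $h_{ij}(b)$ to none.

The input $X_i(t)$ may be any function of the messages originating at node $i$ and of $Y_i(1),\ldots,Y_i(t-1)$. Its expected power, averaged over time, is at most $1$. Rates are achievable if the error probability tends to zero as the number of blocks grows, with the network fixed. A \emph{pairing} is a permutation without fixed points that assigns a destination to each source. For a given pairing, $T$ is $n$ times the supremum of the achievable common rates.

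We fix $\alpha\ge2$, $\beta\ge1$ and $\nu>0$, and allow any $L\ge1$ and $1\le s\le n^\nu$. Throughout, $n$ is sufficiently large. The positive constants $c$, $C$, and those in $O(\cdot)$, depend only on $(\alpha,\beta,\nu)$. Logarithms are natural, $\hh(\cdot)$ is differential entropy, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

The \emph{squares of level $k$} are the $4^k$ dyadic subsquares, with side $r_k=2^{-k}\sqrt n$ and area $m_k=r_k^2$. We identify a square with the set of nodes in it. Let $k_0$ be the largest $k$ with $m_k\ge24\log n$. A placement is \emph{regular} if all $d_{ij}\ge1/n$ and every square of level $k\le k_0$ contains between $m_k/2$ and $3m_k/2$ nodes.

\begin{theorem}\label{T:ach}
For every regular placement and every pairing,
\[
T\ \ge\ \frac{c\,\Phi}{\log^3n}\,\min\{1,\ s(\log n)^{1-\alpha/2}\}.
\]
\end{theorem}

\begin{theorem}\label{T:conv}
Consider a regular placement, with independent messages between any ordered pairs of nodes. For every horizontal or vertical line, any achievable rates of the messages crossing that line have sum at most $C\,\Phi\log^3n$.
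\end{theorem}

Together these give the scaling law.

\begin{theorem}\label{T:law}
Fix a pairing, and place the nodes independently and uniformly. With probability tending to one, for all the allowed $L$, $s$ and $g_{ij}$,
\[
\frac{c\,\Phi}{(\log n)^{2+\alpha/2}}\ \le\ T\ \le\ C\,\Phi\log^3n .
\]
\end{theorem}

Indeed, by the Chernoff bound each square violates its node count with probability at most $2n^{-2}$, and some distance is below $1/n$ with probability $O(1/n)$. So the placement is regular with high probability. The number of pairs going from the left half to the right half has mean $n/4$ and variance $O(n)$, so it exceeds $n/5$ with high probability. Theorems \ref{T:ach} and \ref{T:conv} then apply.

\begin{remark}
Integrating Theorem \ref{T:conv} over all horizontal and vertical lines bounds the transport capacity of \cite{GK,XK}: every achievable traffic pattern satisfies $\sum_{i,j}R_{ij}d_{ij}\le C\sqrt n\,\Phi\log^3n$.
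\end{remark}

\section{Relaying With Nested C-F Stages and D-F Routing}\label{S:ach}

We first analyze a single C-F stage, then chain such stages into one hop, and finally route over these hops by D-F.

\subsection{Single C-F stage}

Suppose that the nodes of $\cA$ send independent messages over a memoryless channel to the nodes of $\cB$, and that each node of $\cB$ passes an index of rate $R'$ to a decoder. We use the following C-F inner bound \cite{SSPS}, in the form of \cite[Prop.~1]{GHK}. Take independent inputs $X_i$ and test channels $p(\hat y_j|y_j)$. Then each node of $\cA$ can send at rate $R$ if, for all nonempty $\cT\subseteq\cA$ and all $\cF\subseteq\cB$,
\begin{equation}\label{CF}
|\cT|R<I(X_\cT;\hat Y_\cF|X_{\cA\setminus\cT})+|\cB\setminus\cF|R'-I(Y_{\cB\setminus\cF};\hat Y_{\cB\setminus\cF}|X_\cA,\hat Y_\cF).
\end{equation}
The code uses i.i.d.\ random codebooks, and continuous alphabets are handled by the usual discretization \cite{EK}. We take a whole coherence block as one letter.

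\begin{lemma}\label{L:stage}
For each $\beta_1\ge1$ there are $c_0,C_0>0$ with the following property. Let $m/2\le|\cA|\le3m/2$, $m/8\le|\cB|\le3m/8$ and $L\ge C_0m$. Suppose that, independently in each block, node $j\in\cB$ receives the row vector
\[
Y_j=\sum_{i\in\cA}\sqrt{\gamma_{ij}}\,h_{ij}X_i+N_j\in\mathbb C^L,\qquad \frac1m\le\gamma_{ij}\le\frac{\beta_1}m .
\]
Here $N=(N_j)$ is independent of $(h,X)$, and its entries are uncorrelated, with mean zero and variance at most $\epsilon\le1$. Then, with $\CN(0,1)$ codebooks, each node of $\cA$ can send $c_0$ nats per symbol, while each node of $\cB$ forwards
\[
c_0\frac{|\cA|}{|\cB|}+\eta\ \text{ nats per symbol},\qquad \eta=\epsilon+2\sqrt{\beta_1m/L}.
\]
\end{lemma}

\begin{IEEEproof}
Take $\hat Y_j=Y_j+W_j$, where the $W_j$ have independent $\CN(0,1)$ entries. The last term of \eqref{CF} is at most $\sum_{j\notin\cF}[\hh(\hat Y_j|X_\cA)-\hh(W_j)]$. By the Gaussian entropy bound, Hadamard's inequality and $\log(1+x)\le\sqrt x$,
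\begin{align*}
\hh(\hat Y_j|X_\cA)-\hh(W_j)&\le\E\log\det\Big((1+\epsilon)I+\sum_i\gamma_{ij}X_i^*X_i\Big)\\
&\le L\epsilon+|\cA|\log(1+\beta_1L/m)<L\eta .
\end{align*}
Hence \eqref{CF} holds whenever $|\cT|/|\cA|+|\cF|/|\cB|\le1$.

In the remaining case, put $a=\min\{|\cT|,|\cF|\}$ and $b=\max\{|\cT|,|\cF|\}$. Then $a\ge1$ and $m/16\le b\le3m/2$. Also
\[
|\cT|-|\cA|\Big(1-\frac{|\cF|}{|\cB|}\Big)\le\min\Big\{|\cT|,\frac{|\cA||\cF|}{|\cB|}\Big\}\le12a .
\]
It therefore suffices to prove
\begin{equation}\label{need}
I(X_\cT;\hat Y_\cF|X_{\cA\setminus\cT})>12c_0aL .
\end{equation}

Given $X_{\cA\setminus\cT}$, choose a matrix $\Pi$ with $L'=L-|\cA|\ge L/2$ orthonormal columns such that $X_{\cA\setminus\cT}\Pi=0$. Then
\[
Y':=\hat Y_\cF\Pi=HX'+N',
\]
where $H=(\sqrt{\gamma_{ij}}h_{ij})_{j\in\cF,i\in\cT}$ and $X'=X_\cT\Pi$ has independent $\CN(0,1)$ entries. The noise $N'$ is independent of $(H,X')$. Its entries are uncorrelated with variance at most $2$, and it contains the independent white Gaussian term $W_\cF\Pi$. Gaussian noise is the worst for a Gaussian input \cite{DC}, so
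\begin{align}
I(X';Y')&\ge I(X';Y'|H)-I(H;Y'|X')\nonumber\\
&\ge L'\,\E\log\det(I+HH^*/2)-ab\log(1+\beta_1L/m).\label{pen}
\end{align}
The last term of \eqref{pen} is at most $\frac32aL\sqrt{\beta_1m/L}$.

For the first term, the variance bounds give
\[
\E\,\tr HH^*\ge\frac{ab}m\ge\frac a{16},\qquad \E\,\tr(HH^*)^2\le\frac{ab(a+b)\beta_1^2}{m^2}\le\frac92\beta_1^2a .
\]
Use $\log(1+x/2)\ge\vartheta x-\vartheta^2x^2/2$ with $\vartheta=1/(72\beta_1^2)$. This gives $\E\log\det(I+HH^*/2)\ge c_1a$, where $c_1=1/(2304\beta_1^2)$. For $C_0$ large, \eqref{pen} is thus at least $c_1aL/4$, and \eqref{need} holds with $c_0=c_1/50$.
\end{IEEEproof}

The important point is that the total rate leaving $\cB$ exceeds the total rate leaving $\cA$ by a factor of at most $1+\eta/c_0$.

\subsection{Multiple C-F stages}

Give the squares of each level integer coordinates. Call two of them \emph{linked} if their coordinates are at distance exactly $5$ in the maximum norm. A square is linked to at most $40$ others. At levels $k\ge4$, it is linked to one in its own row and to one in its own column. From now on, $c_0$ and $C_0$ are the constants of Lemma \ref{L:stage} for $\beta_1=13^\alpha\beta$.

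\begin{lemma}\label{L:hop}
Let $4\le k_1\le k_0$ and $m=m_{k_1}$, and assume that $k_1=k_0$ or $L\ge C_0m$. Simultaneously for all linked squares $Q,Q'$ of level $k_1$, every node of $Q$ can send a separate message to every node of $Q'$ at rate
\[
\frac{c\,\theta}{m\log^3n},\qquad\theta=\min\{1,s\,m^{1-\alpha/2}\}.
\]
\end{lemma}

\begin{IEEEproof}
We use $40$ rounds, one for each position of $Q$ relative to $Q'$. In each round, every node $v$ collects a total of $V$ nats, in equal parts, from the nodes of the corresponding square $\cA_{k_1}(v)$, if that square exists. We let $V\to\infty$ and ignore rounding to whole blocks.

\emph{Relay Selection:} For $k_1<k\le k_0$, choose a square $\cA_k(v)$ linked to the level-$k$ square that contains $v$. For every $k_1\le k\le k_0$, the nodes of $\cA_k(v)$ are at distance between $4r_k$ and $6r_k$ from $v$ in the maximum norm. So for $k<k_0$, all Euclidean distances between $\cA_k(v)$ and $\cA_{k+1}(v)$ lie in $[r_k,13r_k]$. The distances from $\cA_{k_0}(v)$ to $v$ lie in $[r_{k_0},13r_{k_0}]$.

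\emph{Scheduling:} A round has phases $k=k_1,\ldots,k_0$. In phase $k$, color the level-$k$ squares by their coordinates modulo $D=\lceil C_1\log n\rceil$, with $C_1$ a large constant. Each color gets $\lceil3m_k/2\rceil$ turns of equal length. In a turn, each square of that color serves one of its nodes $v$.

\emph{Encoding:} In a turn of phase $k<k_0$, the nodes of $\cA_k(v)$ send the data they hold for $v$. They use fresh Gaussian codebooks of power
\[
P_k=\frac{(13r_k)^\alpha\log n}{s\,m_k},
\]
and fill any unused part of the turn with independent Gaussian symbols. The nodes of $\cA_{k+1}(v)$ compress as in Lemma \ref{L:stage}, and their indices are their data for the next phase.

We check that the lemma applies. At most $8w$ other squares of the same color are at coordinate distance $Dw$. Their transmitters are at distance at least $(Dw-13)r_k\ge Dwr_k/2$ from our receivers. Since $\alpha\ge2$, the interference power is at most
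\begin{equation}\label{intf}
\sum_{1\le w\le\sqrt n}8w\cdot\frac32m_kP_k\,\beta s\,(Dwr_k/2)^{-\alpha}\le\frac{C\log^2n}{D^2}\le1 .
\end{equation}
The codebooks are independent of each other and of all the earlier phases. So, given the data, the interference is i.i.d.\ over blocks and independent of our signals and fading. Its entries are uncorrelated across times and receivers. After division of the outputs by $\sqrt{\log n}$, Lemma \ref{L:stage} applies with $m_k$ in place of $m$ and $\epsilon=2/\log n$.

Let $V_k$ be the total data held by $\cA_k(v)$, which is spread equally over its nodes. Then
\begin{equation}\label{vol}
V_k\le V\prod_{k'=k_1}^{k-1}\Big[1+\frac1{c_0}\Big(\frac2{\log n}+2\sqrt{\frac{\beta_1m_{k'}}L}\Big)\Big]\le CV,
\end{equation}
because there are $O(\log n)$ levels and the $m_{k'}\le L/C_0$ decrease geometrically. Hence turns of $O(V/m_k)$ symbols suffice.

In phase $k_0$, each turn is divided into $\lceil3m_{k_0}/2\rceil$ slots, and the nodes of $\cA_{k_0}(v)$ transmit to $v$ one at a time. They use equiprobable on-off symbols of peak power $m_{k_0}P_{k_0}$. The bound \eqref{intf} still holds, and an ``on'' symbol arrives as a Gaussian variable of variance at least $\log n$. Comparing the received energy with $\sqrt{\log n}$ detects each symbol with error probability $O(1/\sqrt{\log n})$. As the input symbols are independent, the mutual information is at least $1/2$ nat per symbol, whatever $L$ is. Hence slots of $O(V/m_{k_0})$ symbols suffice.

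\emph{Decoding:} Node $v$ first decodes the data of $\cA_{k_0}(v)$. It then works backward through $k=k_0-1,\ldots,k_1$. At each step it holds the indices of $\cA_{k+1}(v)$, and recovers the data of $\cA_k(v)$ by Lemma \ref{L:stage}. By the symmetry of the random codebooks, the error probability of a stage does not depend on the data it carries. The total error probability therefore tends to zero.

\emph{Time and Energy:} Each phase $k<k_0$ lasts $O(D^2V)$ symbols, and phase $k_0$ lasts $O(D^2m_{k_0}V)$ symbols. The total is $O(V\log^3n)$.

In phase $k$, a node transmits only for the $O(m_k)$ destinations in squares linked to its own. It spends energy $O(VP_k)$ if $k<k_0$, and $O(Vm_{k_0}P_{k_0})$ if $k=k_0$. Its total energy is $O(Vm^{\alpha/2-1}s^{-1}\log^2n)$. We let a node stay silent in the event, of vanishing probability, that a codeword has more than twice its nominal energy. Adding idle time up to a total duration of $CV\theta^{-1}\log^3n$ then meets the power constraint for every choice of the codebooks. Each link has carried at least $2V/(3m)$ nats in this time.
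\end{IEEEproof}

\subsection{D-F routing}

We now prove Theorem \ref{T:ach}. Repeating the scheme of Lemma \ref{L:hop} provides reliable links, over which messages are decoded and forwarded in a pipeline.

Send each message along the row of its source square and then along the column of its destination square, at level $k_1$. Replace each step between adjacent squares by two steps through a square linked to both, five positions away in the perpendicular direction. If the source and destination share a square, go to a linked square and back. Within every intermediate square, split the message equally among the nodes.

A given pair of linked squares is used only by messages whose source is within five rows of it or whose destination is within five columns of it. There are $O(\sqrt{nm})$ such messages, and each uses the pair $O(1)$ times. At common rate $R$, an intermediate step puts load $O(R/m^2)$ on each link. A first step puts load $O(R/m)$ on the links out of its source, and a last step does the same on the links into its destination. So every link has load $O(R\sqrt n/m^{3/2})$, and Lemma \ref{L:hop} gives
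\begin{equation}\label{Tm}
T\ge\frac{c\sqrt{nm}}{\log^3n}\,\min\{1,s\,m^{1-\alpha/2}\},\qquad m=m_{k_1}.
\end{equation}

Let $m^*$ attain the maximum in \eqref{Phi}, and let $C_2=\max\{C_0,256\}$. If $m^*\ge C_2m_{k_0}$, choose $k_1$ with $m^*/(4C_2)<m_{k_1}\le m^*/C_2$. This choice satisfies the hypotheses of Lemma \ref{L:hop}, and \eqref{Tm} gives $T\ge c\Phi/\log^3n$. Otherwise, $\Phi\le\sqrt{C_2nm_{k_0}}$, and we take $k_1=k_0$. Since $m_{k_0}<96\log n$, \eqref{Tm} again gives the stated bound. This proves Theorem \ref{T:ach}.

\begin{remark}
If each destination is told the coefficients of the links in its own chain, the condition $L\ge C_0m$ can be dropped. Conditioning on these coefficients removes the projection $\Pi$ and both terms containing $\sqrt{m/L}$ from the proof of Lemma \ref{L:stage}. The two moment bounds and the on-off detection also hold for uniformly random phases. So the dense network of \cite{OLT} has throughput at least $cn/\log^3n$ without any channel knowledge at the transmitters.
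\end{remark}

\section{Upper Bound by Sparsifying the Transmitters}\label{S:conv}

We first bound the information crossing a single pair of squares, and then add up the pairs along a cut.

\subsection{Single pair of squares}

Let $\cA$ and $\cB$ be nonempty sets of at most $m$ transmitters and at most $m$ receivers. In one block, transmitter $i$ sends a random row vector $u_i\in\mathbb C^L$, and $U$ is the matrix with these rows. Receiver $j$ observes
\[
y_j=h_jU_j+z_j ,
\]
where $h_j=(h_{ij})_{i\in\cA}$, and $U_j$ has rows $\sqrt{\gamma_{ij}}\,u_i$ for constants $\gamma_{ij}\le\beta_2$. Because of feedback, $U$ may depend on $h$ and $z$. We assume only the following.
\begin{itemize}
\item[(F1)] The entries of $h$ and $z$ are independent $\CN(0,1)$ variables. For each $t$, column $t$ of $z$ is independent of the pair formed by $h$ and column $t$ of $U$.
\item[(F2)] Given $(U,y)$, the density of $h_j$ is proportional to $\exp(-\|h_j\|^2-\|y_j-h_jU_j\|^2)$.
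\end{itemize}
Put $K_j=I+U_j^*U_j$ and $\phi_K(y)=\exp(-yK^{-1}y^*)/\det(\pi K)$, and define
\begin{equation}\label{cI}
\cI=\frac1L\Big[\hh(y)+\sum_{j\in\cB}\E\log\phi_{K_j}(y_j)\Big].
\end{equation}
Without feedback, $\cI$ is just $I(U;y)/L$.

\begin{lemma}\label{L:pair}
Let $\E\|U\|^2\le L\sigma$. There is a constant $C$, depending only on $\beta_2\ge1$, such that:

a) $\cI\le Cm\min\{1,\sigma\}\log(2+\sigma)+C$;

b) if $L\le m$ and all $\gamma_{ij}\ge1$, then $\cI\le C\sqrt{mL}\,\min\{1,\sigma\}\log\big(m(2+\sigma)\big)+C$.
\end{lemma}

\begin{IEEEproof}
We begin with two identities. By (F2), $h_j$ is conditionally Gaussian, with mean $\hat h_j=y_jK_j^{-1}U_j^*$ and covariance $(I+U_jU_j^*)^{-1}$. Completing the square gives
\[
\|h_j\|^2+\|z_j\|^2=y_jK_j^{-1}y_j^*+(h_j-\hat h_j)(I+U_jU_j^*)(h_j-\hat h_j)^* .
\]
Taking expectations here, and using $\E\|h_j\|^2=\E\|\hat h_j\|^2+\E\|h_j-\hat h_j\|^2$, we obtain
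\begin{align}
\E\,y_jK_j^{-1}y_j^*&=L,\label{id1}\\
\E\,y_jK_j^{-1}(K_j-I)K_j^{-1}y_j^*&=\E\|\hat h_j\|^2=\E\,\tr(I-K_j^{-1})\le L\min\{1,\beta_2\sigma\}.\label{id2}
\end{align}
We will also use the fact that, for any discrete random variable $\Xi$ and any conditional density $q$,
\begin{equation}\label{dual}
\hh(y)\le H(\Xi)-\E\log q(y|\Xi).
\end{equation}

\emph{Part a).} Let $G=(\sqrt{\gamma_{ij}}h_{ij})_{j\in\cB,i\in\cA}$ and $\Xi=\lceil\|G\|_{\rm op}^2/(C_3m)\rceil$. For a suitable $C_3=C_3(\beta_2)$, the standard bound on the operator norm of a matrix with independent sub-Gaussian entries \cite[Thm 4.4.5]{Ver} gives $\Pr(\Xi>k)\le4e^{-km}$ for all integers $k\ge1$. Hence $H(\Xi)+m\,\E\log\Xi\le C$.

Put $\omega=1+C_3m\sigma/|\cB|$. By (F1), $\E[\|y\|^2/\Xi]\le L|\cB|\omega$. Apply \eqref{dual}, with the entries of $y$ independent $\CN(0,\Xi\omega)$ under $q$. By \eqref{id1} and $K_j\succeq I$, we have $\E\log\phi_{K_j}(y_j)\le-L\log(\pi e)$. Therefore
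\[
\cI\le C+|\cB|\log\omega\le C+m\log(1+C_3\sigma),
\]
which implies a).

\emph{Part b).} We build a short random description $\Xi$ of $U$ from which all the matrices $K_j$ can be approximated at once.

\emph{Sampling:} Let $\bar K=I+U^*U$. Write $U^*U=\sum_{k=1}^L\mu_ke_k^*e_k$, with orthonormal row vectors $e_k$. Form a list of at most $2m$ vectors $w_a$ with weights $c_{aj}\in[0,\beta_2]$:
\begin{itemize}
\item the vectors $\sqrt{\mu_k}\,e_k$, with weight $1$;
\item the vectors $u_i$, with weight $\gamma_{ij}-1$.
\end{itemize}
Zero vectors are omitted. Then $K_j=I+\sum_ac_{aj}w_a^*w_a$. The leverage scores $\ell_a=w_a\bar K^{-1}w_a^*$ satisfy $\ell_a\le1$ and
\begin{equation}\label{lev}
\sum_a\ell_a=2\,\tr(I-\bar K^{-1})\le2\min\{L,\|U\|^2\}.
\end{equation}

Let $\lambda=2\sqrt{m/L}\ge2$ and $p_a=\min\{1,\lambda\ell_a\}$. Given $(U,y)$, draw independent Bernoulli($p_a$) variables $\xi_a$, and set
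\[
\tilde K_j=I+\sum_a\frac{\xi_a}{p_a}c_{aj}w_a^*w_a .
\]
The same sample serves all the receivers. Write $\E_\xi$ for the average over the sample alone, so that $\E_\xi\tilde K_j=K_j$. An eigenvector with $\mu_k\ge1$ has score at least $1/2$ and is always kept. Consequently, for every sample,
\begin{equation}\label{floor}
\tilde K_j\succeq\bar K/2 .
\end{equation}

\emph{Cost of the Approximation:} Put $\Delta=\tilde K_j-K_j$. Then
\[
\tilde K_j^{-1}=K_j^{-1}-K_j^{-1}\Delta K_j^{-1}+K_j^{-1}\Delta\tilde K_j^{-1}\Delta K_j^{-1}.
\]
The middle term has mean zero. For the last one, use \eqref{floor}, the independence of the $\xi_a$, and $(1/p_a-1)\ell_a\le1/\lambda$:
\[
\E_\xi\,\Delta\tilde K_j^{-1}\Delta\preceq2\,\E_\xi\,\Delta\bar K^{-1}\Delta=2\sum_a\Big(\frac1{p_a}-1\Big)\ell_ac_{aj}^2w_a^*w_a\preceq\frac{2\beta_2}\lambda(K_j-I).
\]
By concavity, $\E_\xi\log\det\tilde K_j\le\log\det K_j$. So, for every realization of $(U,y)$,
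\[
\E_\xi\log\frac{\phi_{K_j}(y_j)}{\phi_{\tilde K_j}(y_j)}\le\frac{2\beta_2}\lambda\,y_jK_j^{-1}(K_j-I)K_j^{-1}y_j^* .
\]
Taking expectations and using \eqref{id2},
\begin{equation}\label{regret}
\sum_{j\in\cB}\E\log\frac{\phi_{K_j}(y_j)}{\phi_{\tilde K_j}(y_j)}\le\frac{2\beta_2^2\,mL}\lambda\min\{1,\sigma\}.
\end{equation}

\emph{Rounding:} For each kept $a$, round the real and imaginary parts of $w_a/\sqrt{p_a}$ to the nearest multiples of $\delta=1/(2\beta_2m^2)$, and call the result $\hat w_a$. Let $\Xi$ be the list of the kept pairs $(a,\hat w_a)$. It determines the matrices
\[
\hat K_j=I+\sum_{a\text{ kept}}c_{aj}\hat w_a^*\hat w_a .
\]
Put $\epsilon=1/m$. The squared rounding errors, weighted by $c_{aj}$, sum to at most $\beta_2mL\delta^2\le\epsilon^2/2$. For row vectors $x$ and $e$,
\[
(x+e)^*(x+e)\preceq(1+\epsilon)x^*x+(1+1/\epsilon)\|e\|^2I .
\]
Applying this in both directions gives $\tilde K_j\preceq(1+\epsilon)\hat K_j\preceq(1+\epsilon)^2\tilde K_j$. So the density $q(y|\Xi)=\prod_j\phi_{(1+\epsilon)\hat K_j}(y_j)$ satisfies, for all $y$,
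\begin{equation}\label{round}
-\log q(y|\Xi)\le-\sum_j\log\phi_{\tilde K_j}(y_j)+2L .
\end{equation}

\emph{Length of the Description:} Put $x=\|U\|^2$. Since $\ell_a/p_a\le1$, we have $\|w_a\|^2/p_a\le\|\bar K\|_{\rm op}\le1+x$. With a prefix code for the integers, one pair $(a,\hat w_a)$ therefore takes at most $CL\log(m(2+x))$ nats. By \eqref{lev}, the expected number of pairs given $U$ is at most $2\lambda\min\{L,x\}$. Allowing for an end marker,
\[
H(\Xi)\le C+C\lambda L\;\E\big[\min\{L,x\}\log(m(2+x))\big].
\]
Let $x_0=L(1+\sigma)$, and use $\log(2+x)\le\log(2+x_0)+x/x_0$. We have $\E\min\{L,x\}\le L\min\{1,\sigma\}$ and $\E[Lx/x_0]\le L\min\{1,\sigma\}$. Since $L\le m$, it follows that
\begin{equation}\label{desc}
H(\Xi)\le C+C\lambda L^2\min\{1,\sigma\}\log\big(m(2+\sigma)\big).
\end{equation}

Substituting \eqref{regret}--\eqref{desc} into \eqref{dual} and \eqref{cI} gives
\[
\cI\le C+C\Big(\lambda L+\frac m\lambda\Big)\min\{1,\sigma\}\log\big(m(2+\sigma)\big).
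\]
With $\lambda=2\sqrt{m/L}$, this is b).
\end{IEEEproof}

\subsection{Multiple pairs of squares}

We now prove Theorem \ref{T:conv}. Let $\cS$ and $\cD$ be the sets of nodes on the two sides of the line. It suffices to treat the messages going from $\cS$ to $\cD$. Denote them collectively by $M$, and their total rate by $R_\times$. Consider a code spanning $B$ blocks.

\emph{Splitting the Links:} For $i\in\cS$ and $j\in\cD$, find the first level $k\le k_0$ at which the squares $Q\ni i$ and $Q'\ni j$ neither coincide nor touch. Assign the link $(i,j)$ to the \emph{far pair} $(Q,Q')$. If there is no such level, assign it to the \emph{near pair} formed by the two squares of level $k_0$. This partitions $\cS\times\cD$ into products $\cA_p\times\cB_p=(Q\cap\cS)\times(Q'\cap\cD)$, indexed by the pairs $p$.

The parents of a far pair touch. So all the distances in a far pair of level $k$ lie in $[r_k,6r_k]$, and both squares are within $6r_k$ of the line. Hence there are $O(2^k)$ far pairs of level $k$, and likewise $O(2^{k_0})$ near pairs. Each receiver belongs to at most $J=O(\log n)$ pairs.

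\emph{Splitting the Outputs:} For $j\in\cD$, write
\[
Z_j=J^{-1/2}\sum_{p:\,j\in\cB_p}Z_j^p+Z_j^0 ,
\]
with independent Gaussian terms and with $Z_j^p$ of unit variance. For $j\in\cB_p$, define
\[
Y_j^p=\sum_{i\in\cA_p}\sqrt{Jg_{ij}}\,h_{ij}X_i+Z_j^p ,
\]
and let $\mathbf Y$ be the collection of all these outputs. Let $\cG$ consist of the messages other than $M$, the fading on all the links outside $\cS\times\cD$, the noise at $\cS$, and the terms $Z_j^0$. Then $M$, $\cG$, the fading on $\cS\times\cD$, and the noises $Z_j^p$ are independent.

Induction on time shows two facts. First, the inputs and outputs of the nodes in $\cD$ are functions of $(\cG,\mathbf Y)$. Second, all the inputs at time $t$ are functions of $M$, $\cG$ and the part of $\mathbf Y$ before time $t$. By the first fact and Fano's inequality,
\begin{equation}\label{fano}
BL\,R_\times\le\hh(\mathbf Y|\cG)-\hh(\mathbf Y|M,\cG)+o(B).
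\end{equation}

For each pair $p$, fix a number $g_p>0$, to be chosen below. In block $b$, put
\[
u_i=\sqrt{Jg_p}\,\big(X_i(t)\big)_{t\text{ in block }b},\qquad\gamma_{ij}=g_{ij}/g_p ,
\]
and use the notation of the previous subsection for each $(p,b)$. By the second fact and the chain rule, the density of $\mathbf Y$ given $M$, $\cG$ and the fading on $\cS\times\cD$ is
\[
\prod_{p,b,j}\pi^{-L}\exp(-\|y_j-h_jU_j\|^2).
\]
Here each $U_j$ is a function of $(M,\cG,\mathbf Y)$ and does not otherwise involve the fading. Bayes' rule therefore gives (F2), and (F1) holds by causality. Integrating out the independent vectors $h_j$ shows that the density of $\mathbf Y$ given $(M,\cG)$ is $\prod_{p,b,j}\phi_{K_j}(y_j)$. Thus
\[
\hh(\mathbf Y|M,\cG)=-\sum_{p,b,j}\E\log\phi_{K_j}(y_j).
\]

Bound $\hh(\mathbf Y|\cG)$ by the sum over $(p,b)$ of the individual entropies. Let $\cI_p$ be the quantity \eqref{cI} for the pair $p$ in a uniformly random block. This randomization preserves (F1) and (F2), and it can only increase the entropy term. Then \eqref{fano} gives
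\begin{equation}\label{sum}
R_\times\le\sum_p\cI_p+o(1).
\end{equation}

\emph{Adding Up the Pairs:} For a far pair of level $k$, take $g_p=s(6r_k)^{-\alpha}$. Then $1\le\gamma_{ij}\le6^\alpha\beta$. By the power constraint, Lemma \ref{L:pair} applies with $m=3m_k/2$ and
\[
\sigma=Jg_pm\le C\,s\,m_k^{1-\alpha/2}\log n .
\]
Use a) if $m_k\le L$, and b) otherwise. As $2^k\sqrt{m_k}=\sqrt n$, all the far pairs of level $k$ together contribute at most
\begin{equation}\label{level}
C\sqrt n\,\sqrt{\min\{m_k,L\}}\;\min\{1,s\,m_k^{1-\alpha/2}\}\log^2n+C2^k .
\end{equation}
If $m_k>L$, then $m_k^{1-\alpha/2}\le L^{1-\alpha/2}$. Also $2^k\le\sqrt n\le\Phi$. So \eqref{level} is at most $C\Phi\log^2n$ in every case, and there are $O(\log n)$ levels.

For a near pair, take $g_p=\beta sn^\alpha$, so that $\gamma_{ij}\le1$. Now $m=O(\log n)$ and $\sigma$ is at most a fixed power of $n$, so a) gives $\cI_p=O(\log^2n)$. The near pairs together contribute $O(\sqrt n\log^2n)$.

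Inserting these bounds in \eqref{sum} and letting $B\to\infty$ gives $R_\times\le C\Phi\log^3n$. This proves Theorem \ref{T:conv}.

\section{Conclusion}\label{S:end}

We have determined, to within a power of $\log n$, the capacity of large wireless networks whose fading is not revealed to the nodes. The result tells where each relay strategy belongs. Relays should compress within clusters whose size is limited by the coherence time and the power, and messages should be decoded from one cluster to the next. No other use of relaying, training or feedback does substantially better.

Two matters remain open. The powers of $\log n$ in our bounds do not match. Also, the converse uses the independence of the fading in the two directions of a link, so it does not cover reciprocal channels.

\begin{thebibliography}{99}
\bibitem{CE} T. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
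\bibitem{XK} L.-L. Xie and P. R. Kumar, ``A network information theory for wireless communication: Scaling laws and optimal operation,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{KGG} G. Kramer, M. Gastpar, and P. Gupta, ``Cooperative strategies and capacity theorems for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{WX} X. Wu and L.-L. Xie, ``A unified relay framework with both D-F and C-F relay nodes,'' arXiv:1209.4889, 2012.
\bibitem{GK} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{FDTT} M. Franceschetti, O. Dousse, D. Tse, and P. Thiran, ``Closing the gap in the capacity of wireless networks via percolation theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
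\bibitem{JVK} A. Jovi\v{c}i\'c, P. Viswanath, and S. Kulkarni, ``Upper bounds to transport capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{XXK} F. Xue, L.-L. Xie, and P. R. Kumar, ``The transport capacity of wireless networks over fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{OLT} A. \"Ozg\"ur, O. L\'ev\^eque, and D. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{OJTL} A. \"Ozg\"ur, R. Johari, D. Tse, and O. L\'ev\^eque, ``Information-theoretic operating regimes of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{NGS} U. Niesen, P. Gupta, and D. Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{GXS} J. Ghaderi, L.-L. Xie, and X. Shen, ``Hierarchical cooperation in ad hoc networks: Optimal clustering and achievable throughput,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
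\bibitem{HC} S.-N. Hong and G. Caire, ``Beyond scaling laws: On the rate performance of dense device-to-device wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Niesen} U. Niesen, ``Interference alignment in dense wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{FMM} M. Franceschetti, M. Migliore, and P. Minero, ``The capacity of wireless networks: Information-theoretic and physical limits,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{LC} S.-H. Lee and S.-Y. Chung, ``Capacity scaling of wireless ad hoc networks: Shannon meets Maxwell,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{MH} T. Marzetta and B. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{ZT} L. Zheng and D. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
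\bibitem{LHA} A. Lozano, R. Heath, and J. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{OL} A. \"Ozg\"ur and O. L\'ev\^eque, ``Throughput-delay tradeoff for hierarchical cooperation in ad hoc wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{CO} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{KOE} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' arXiv:1407.3841.
\bibitem{CK} P. Callahan and S. R. Kosaraju, ``A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields,'' \emph{J. ACM}, vol. 42, 1995.
\bibitem{SS} D. Spielman and N. Srivastava, ``Graph sparsification by effective resistances,'' \emph{SIAM J. Comput.}, vol. 40, 2011.
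\bibitem{Pisier} G. Pisier, ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.
\bibitem{SSPS} A. Sanderovich, O. Somekh, H. V. Poor, and S. Shamai, ``Uplink macro diversity of limited backhaul cellular network,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{GHK} S. Ganguly, S.-E. Hong, and Y.-H. Kim, ``On the capacity regions of cloud radio access networks with limited orthogonal fronthaul,'' arXiv:1912.04483.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{DC} S. Diggavi and T. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\end{thebibliography}

\end{document}
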